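\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\VP}{V_{\mathsf{P}}}
\newcommand{\post}{\mathit{post}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fair}{\Pi_2^{\mathcal{F}}}
\newcommand{\unif}{\pi_2^{\mathrm{u}}}
\newcommand{\Rnn}{\mathbb{R}_{\geq 0}}

\title{A Short Proof of Determinacy for Total Reward Games with Fair Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Determinacy with Fair Adversaries}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We consider turn-based stochastic games with non-negative total rewards that
terminate almost surely whenever the minimizer is fair. Castro, D'Argenio,
Putruele and Demasi showed that such games are determined, that both players
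have optimal memoryless deterministic strategies, and that the value is the
greatest fixed point of the Bellman operator. We give a short, self-contained
proof of this theorem. It starts from the greatest function $f$ that the
Bellman operator does not decrease at any vertex. The maximizer secures $f$ by
playing greedily. The maximality of $f$ forces the minimizer's cheapest exit
from a trap to be an optimal move, and these exits make up a fair optimal
strategy. No reduction between classes of strategies, no theory of Markov
decision processes and no auxiliary game is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic games are a standard model for a controller that acts in a hostile
and uncertain environment. In a game with \emph{total rewards}, Player~1 (the
controller) maximizes the expected sum of the rewards seen along a play, and
Player~2 (the environment) minimizes it. The classical theory assumes that the
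game terminates whatever the players do~\cite{FV96}. This excludes many natural
models, in which the environment could stall forever but is not expected to.

Castro, D'Argenio, Putruele and Demasi~\cite{CDPD21} therefore ask for
termination only when Player~2 is fair, and call such games \emph{stopping
under fairness}. Their main result~\cite[Theorem~10]{CDPD21} is that these
games are determined, with value the greatest fixed point of the Bellman
operator $\Gamma$; moreover, both players can play optimally without memory or
randomization. The proof goes through six intermediate theorems. It reduces
general strategies to semi-Markov strategies and those to memoryless ones,
and it draws on results about end components, transient Markov decision
processes (MDPs) and substochastic matrices. The fixed point appears only at
the end.

In this paper we reverse the order. We first take the greatest function $x$
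with $x\le\Gamma(x)$, and then read both optimal strategies off $x$. Since each
is checked directly against every strategy allowed to the opponent, classes of
strategies never have to be compared. The one delicate point is that Player~2
needs moves that are at once optimal and fair. We obtain them by observing
that, if no optimal move left a trap, then $x$ could be raised on that trap.

Our contributions are: (1) a proof of the full theorem that uses nothing
beyond elementary probability and monotone convergence; and (2) as a
by-product, a simple rule that extracts a fair optimal strategy from the value.

Section~\ref{sec:example} shows the difficulty on a game with four vertices,
and Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:main}
contains the entire proof. Section~\ref{sec:related} credits the ideas on which
it builds, and Section~\ref{sec:conclusions} concludes. The Appendix verifies
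three side remarks that the proof does not use. All references
to~\cite{CDPD21} concern the arXiv text, and may not apply to its later
revision.

\section{The Customer and the Clerk (A Motivating Example)}\label{sec:example}

In the game of Fig.~\ref{fig:example}, a customer (Player~1) wants a refund.
At $a$ she either goes home, to the terminal vertex $z$, or walks to the
desk~$b$. There a clerk (Player~2) either sends her back to $a$ or lets her
through to $c$, where she collects reward~$1$. All other rewards are~$0$. A
play that avoids $z$ alternates between $a$ and $b$ forever, which is unfair.
So the game stops under fairness, and a persistent customer gets her refund.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={minimum size=7mm}]
  \node[draw,rectangle] (a) at (0,0) {$a$};
  \node[draw,circle] (b) at (2.2,0) {$b$};
  \node[draw,rounded corners] (c) at (4.4,0) {$c$};
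  \node[draw,circle,double] (z) at (2.2,-1.2) {$z$};
  \node at (5.6,0) {$r(c)=1$};
  \draw[->] (a) to[bend left=18] (b);
  \draw[->] (b) to[bend left=18] (a);
  \draw[->] (b) -- (c);
  \draw[->] (a) -- (z);
  \draw[->] (c) -- (z);
\end{tikzpicture}
\caption{The refund game: $a\in V_1$, $b\in V_2$, $c\in\VP$, and $z$ is terminal.}
\label{fig:example}
\end{figure}

The Bellman equations give $f(z)=0$, $f(c)=1$, $f(a)=\max\{f(b),0\}$ and
$f(b)=\min\{f(a),1\}$. Hence $f(a)=f(b)$ can be any number in $[0,1]$, and only
the greatest solution is the value. For that solution both moves of the clerk
look optimal, yet always sending the customer back is unfair. Notice what
distinguishes the greatest solution: any smaller one can be raised on the set
$\{a,b\}$ until it meets the cost of the exit $b\to c$, and at that point the
exit becomes an optimal move. Lemma~\ref{lem:exit} is this observation in
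general form.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{CDPD21}. A \emph{stochastic game with rewards} is a
tuple $\G=(V,(V_1,V_2,\VP),\delta,r)$. The finite set $V$ is partitioned into
vertices of Player~1, vertices of Player~2 and probabilistic vertices. The
function $\delta:V\times V\to[0,1]$ is such that $\delta(u,\cdot)$ is a
probability distribution for $u\in\VP$, and takes values in $\{0,1\}$
otherwise. Each set $\post(u)=\{w\mid\delta(u,w)>0\}$ is non-empty. A vertex
$u$ is \emph{terminal} if $\post(u)=\{u\}$, and $T$ is the set of these
vertices. The reward function $r:V\to\Rnn$ vanishes on $T$. Throughout,
$N=|V|$, $R=\max_u r(u)$, and $p>0$ is the least among $1/N$ and the positive
values of $\delta$.

A \emph{play} is an infinite sequence $\omega=\omega_0\omega_1\dots$ with
$\omega_{i+1}\in\post(\omega_i)$, and a \emph{history} is a non-empty finite
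prefix of a play. A \emph{strategy} $\pi_i\in\Pi_i$ of Player~$i$ maps each
history ending in a vertex $u\in V_i$ to a distribution on $\post(u)$. It is
\emph{memoryless deterministic} if it always selects the same successor
$\pi_i(u)$. Given a pair $(\pi_1,\pi_2)$, we write $\mu_h$ for the distribution
of the next vertex after history $h$; it is supplied by $\pi_1$, $\pi_2$ or
$\delta$, according to the last vertex of $h$. An initial vertex $v$ then
determines a probability measure $\Prob_v^{\pi_1,\pi_2}$ on plays, with
expectation $\E_v^{\pi_1,\pi_2}$. The payoff is
$\rew(\omega)=\sum_{i\ge0}r(\omega_i)$, whose expectation may be infinite. The
pair is \emph{stopping} if $T$ is reached almost surely from every vertex.

\begin{definition}[\cite{CDPD21}, after \cite{BK98}]
A play is \emph{fair} if, whenever it visits some $u\in V_2$ infinitely often,
it also visits every successor of $u$ infinitely often. A strategy $\pi_2$ is
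\emph{fair}, written $\pi_2\in\Fair$, if the play is almost surely fair for
every $\pi_1\in\Pi_1$ and every initial vertex. The game is \emph{stopping
under fairness} if all pairs in $\Pi_1\times\Fair$ are stopping.
\end{definition}

We need two sources of fair strategies.
\begin{itemize}
\item[(F1)] If $(\pi_1,\pi_2)$ is stopping for every $\pi_1$, then $\pi_2$ is
fair, because every play that reaches $T$ is fair.
\item[(F2)] The strategy $\unif$ that picks successors uniformly is fair.
Indeed, fix $u\in V_2$, $w\in\post(u)$ and $n$. The probability that $u$ is
visited at least $k$ times after step $n$, with none of these visits followed
by $w$, is at most $(1-1/N)^k$. Let $k\to\infty$, and take the union over $u$,
$w$ and $n$.
\end{itemize}

The \emph{Bellman operator} $\Gamma:\Rnn^V\to\Rnn^V$ is
\[
\Gamma(f)(u)=
\begin{cases}
 r(u)+\max_{w\in\post(u)}f(w) & \text{if } u\in V_1\setminus T,\\
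 r(u)+\min_{w\in\post(u)}f(w) & \text{if } u\in V_2\setminus T,\\
 r(u)+\sum_{w}\delta(u,w)f(w) & \text{if } u\in \VP\setminus T,\\
 0 & \text{if } u\in T.
\end{cases}
\]
It is continuous, and monotone for the pointwise order.\footnote{The display
in~\cite{CDPD21} omits $r(u)$ in the third case. This makes no difference if
probabilistic vertices have reward $0$. Otherwise the term is necessary, as
vertex $c$ of Fig.~\ref{fig:example} shows. Also, \cite{CDPD21} takes the
greatest fixed point inside a cube $[0,\mathbf U]^V$; Corollary~\ref{cor:vi}
shows that it is the same function as ours.}
We call $f\in\Rnn^V$ a \emph{subsolution} if $f\le\Gamma(f)$. Subsolutions are
finite-valued and vanish on $T$, and the zero function is one of them.

\section{Subsolutions and Optimal Strategies}\label{sec:main}

For the whole section, $\G$ is a game that is stopping under fairness.

\paragraph{Two standard estimates.}
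The first lemma turns an inequality about one step into an inequality about the
total reward.

\begin{lemma}\label{lem:telescope}
Let $(\pi_1,\pi_2)$ be stopping, and let $f\in\Rnn^V$ vanish on $T$. Suppose
that, for every history $h$ with last vertex $u$,
\begin{equation}\label{eq:step}
  f(u)\ \le\ r(u)+\sum\nolimits_w\mu_h(w)f(w).
\end{equation}
Then $f(v)\le\E_v^{\pi_1,\pi_2}[\rew]$ for all $v$. The same holds with both
inequalities reversed.
\end{lemma}
\begin{proof}
Write $\E$ for $\E_v^{\pi_1,\pi_2}$. By~\eqref{eq:step},
$\E[f(\omega_i)]\le\E[r(\omega_i)]+\E[f(\omega_{i+1})]$. Summing over $i<n$,
\[
  f(v)\ \le\ \E\Big[\sum\nolimits_{i<n}r(\omega_i)\Big]+\E[f(\omega_n)].
\]
As $n\to\infty$, the first term tends to $\E[\rew]$ by monotone convergence.
The second lies between $0$ and
$(\max f)\cdot\Prob_v^{\pi_1,\pi_2}(\omega_n\notin T)$, so it tends to $0$. The
reversed case is identical.\qed
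\end{proof}

The second lemma derives termination from a ranking of the vertices.

\begin{lemma}\label{lem:rank}
Let $(\pi_1,\pi_2)$ be a pair of strategies and $\rho:V\to\mathbb N$. Suppose
that, after every history ending outside $T$, the next step decreases $\rho$
with probability at least $p$. Then the pair is stopping, and
$\E_v^{\pi_1,\pi_2}[\rew]\le RN/p^N$ for all $v$.
\end{lemma}
\begin{proof}
As $\rho$ cannot decrease $N$ times in a row, after any history the play is in
$T$ within $N$ more steps with probability at least $p^N$. Thus
$\Prob_v^{\pi_1,\pi_2}(\omega_n\notin T)\le(1-p^N)^{\lfloor n/N\rfloor}$. These
bounds tend to $0$ and sum to $N/p^N$, and each step outside $T$ earns at
most~$R$.\qed
\end{proof}

\paragraph{The strategy of the maximizer.}
Player~1 can secure any subsolution $f$. Let $\pi_1^f$ be a memoryless
deterministic strategy that always moves to a successor where $f$ is largest.

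\begin{lemma}\label{lem:greedy}
If $f$ is a subsolution, then $f(v)\le\E_v^{\pi_1^f,\pi_2}[\rew]$ for all
$\pi_2\in\Fair$ and $v\in V$. Moreover, $f\le RN/p^N$.
\end{lemma}
\begin{proof}
The pair $(\pi_1^f,\pi_2)$ is stopping, by the hypothesis on $\G$.
Inequality~\eqref{eq:step} follows from $f\le\Gamma(f)$, because $\pi_1^f$
attains the maximum and no average is below the minimum. So
Lemma~\ref{lem:telescope} gives the first claim.

Now take $\pi_2=\unif$, which is fair by (F2). The pair induces a Markov chain
on $V$ whose positive transition probabilities are at least $p$, and in which
$T$ is reachable from every vertex. Lemma~\ref{lem:rank}, with $\rho$ the
distance to $T$ in this chain, gives the second claim.\qed
\end{proof}

Consequently, the function
\[
  x(v)=\sup\{f(v)\mid f\text{ is a subsolution}\}
\]
is finite, and the usual argument of Knaster and Tarski~\cite{Tar55} applies
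to it.

\begin{lemma}\label{lem:fix}
$\Gamma(x)=x$. Hence $x$ is the greatest subsolution, and also the greatest
fixed point $\nu\Gamma$.
\end{lemma}
\begin{proof}
Each subsolution $f$ satisfies $f\le\Gamma(f)\le\Gamma(x)$, so
$x\le\Gamma(x)$. By monotonicity $\Gamma(x)$ is then a subsolution, so
$\Gamma(x)\le x$.\qed
\end{proof}

\paragraph{The strategy of the minimizer.}
The next lemma is the heart of the proof. It says that Player~2 can push the
play out of any set of non-terminal vertices, from at least one vertex of the
set, without giving up any value.

\begin{lemma}\label{lem:exit}
Every non-empty set $C\subseteq V\setminus T$ contains a vertex $u$ of one of
the following kinds:
\begin{itemize}
\item[(a)] $u\in V_1$, and all successors of $u$ are outside $C$;
\item[(b)] $u\in\VP$, and some successor of $u$ is outside $C$;
\item[(c)] $u\in V_2$, and some successor $w$ outside $C$ satisfies
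$x(u)=r(u)+x(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that $C$ has no vertex of kind (a) or (b). An \emph{exit} is a pair
$(u,w)$ with $u\in C\cap V_2$ and $w\in\post(u)\setminus C$, and its
\emph{cost} is $r(u)+x(w)$. We claim:
\begin{equation}\label{eq:claim}
\text{if $t\in\mathbb R$ and every exit costs at least $t$, then $x\ge t$ on $C$.}
\end{equation}
Let $y=\max\{x,t\}$ on $C$ and $y=x$ elsewhere. Then
$\Gamma(y)\ge\Gamma(x)=x$. Also $\Gamma(y)(u)\ge t$ for each $u\in C$, because
$r\ge0$, $y\ge t$ on $C$, and:
\begin{itemize}
\item if $u\in V_1$, some successor of $u$ is in $C$;
\item if $u\in\VP$, all successors of $u$ are in $C$;
\item if $u\in V_2$, each successor $w$ is in $C$ or gives an exit, in which
case $r(u)+y(w)=r(u)+x(w)\ge t$.
\end{itemize}
So $y$ is a subsolution. Hence $y\le x$, which proves~\eqref{eq:claim}.

If there were no exit, \eqref{eq:claim} would give $x\ge t$ on $C$ for every
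$t$, although $x$ is finite. So there is a cheapest exit $(u,w)$. With $t$ its
cost, \eqref{eq:claim} yields
\[
  t\ \le\ x(u)\ =\ \Gamma(x)(u)\ \le\ r(u)+x(w)\ =\ t,
\]
and $u$ is of kind (c).\qed
\end{proof}

We can now prove the theorem of Castro et al., together with the existence of
optimal strategies.

\begin{theorem}\label{thm:main}
Let $\G$ be stopping under fairness. Then $\Gamma$ has a greatest fixed point
$\nu\Gamma\in\Rnn^V$, and for every $v\in V$,
\[
  \inf_{\pi_2\in\Fair}\ \sup_{\pi_1\in\Pi_1}\E_v^{\pi_1,\pi_2}[\rew]
  \ =\
  \sup_{\pi_1\in\Pi_1}\ \inf_{\pi_2\in\Fair}\E_v^{\pi_1,\pi_2}[\rew]
  \ =\ \nu\Gamma(v).
\]
Moreover, there are memoryless deterministic strategies $\pi_1^*\in\Pi_1$ and
$\pi_2^*\in\Fair$ such that, for all $\pi_1\in\Pi_1$, $\pi_2\in\Fair$ and
$v\in V$,
\begin{equation}\label{eq:saddle}
  \E_v^{\pi_1,\pi_2^*}[\rew]\ \le\ \nu\Gamma(v)\ \le\ \E_v^{\pi_1^*,\pi_2}[\rew].
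\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fix}, $\nu\Gamma=x$. By Lemma~\ref{lem:greedy}, the strategy
$\pi_1^*=\pi_1^x$ satisfies the right half of~\eqref{eq:saddle}.

To define $\pi_2^*$, start with $C=V\setminus T$, and repeatedly delete from
$C$ a vertex $u$ given by Lemma~\ref{lem:exit}, until $C$ is empty. In case (c)
put $\pi_2^*(u)=w$. (At terminal vertices there is no choice.) Let $\rho(u)=k$
for the $k$th deleted vertex, and $\rho=0$ on $T$. At the moment $u$ is deleted,
the vertices outside $C$ are exactly those of smaller rank.

Fix any $\pi_1\in\Pi_1$. Under $(\pi_1,\pi_2^*)$, a step from a non-terminal
vertex decreases $\rho$ surely in cases (a) and (c), and with probability at
least $p$ in case (b). By Lemma~\ref{lem:rank} the pair is stopping. As $\pi_1$
is arbitrary, $\pi_2^*$ is fair by (F1). Furthermore, $x$ satisfies the reverse
of~\eqref{eq:step}: on $V_2\setminus T$ by (c), and elsewhere because
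$x=\Gamma(x)$. So Lemma~\ref{lem:telescope} gives the left half
of~\eqref{eq:saddle}.

Finally, \eqref{eq:saddle} shows that $\inf\sup\le\nu\Gamma(v)\le\sup\inf$, and
$\sup\inf\le\inf\sup$ always holds.\qed
\end{proof}

\paragraph{Computing the value and the strategies.}
In~\cite{CDPD21} the fixed point is taken in $[0,\mathbf U]^V$, where
$\mathbf U$ is the largest $\inf\sup$ value of a vertex when both players are
restricted to memoryless deterministic strategies (fair ones, for Player~2).
By~\eqref{eq:saddle}, $\mathbf U=\max_v x(v)$. Since $\Gamma$ need not map this
cube into itself, we also consider its truncation.

\begin{corollary}\label{cor:vi}
Let $U\ge\max_v x(v)$, for instance $U=\mathbf U$ or $U=RN/p^N$, and let
$\Gamma_U(f)=\min\{\Gamma(f),U\}$. Then $x$ is the greatest fixed point of both
$\Gamma$ and $\Gamma_U$ in $[0,U]^V$. The iterates of $\Gamma_U$ from the
constant function $U$ decrease to $x$.
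\end{corollary}
\begin{proof}
Both operators fix $x$, and their fixed points are subsolutions, hence at
most~$x$. By monotonicity the iterates decrease and stay above $x$. By
continuity their limit is a fixed point of $\Gamma_U$, so it equals $x$.\qed
\end{proof}

Given $x$ exactly, the proof of Theorem~\ref{thm:main} constructs $\pi_2^*$
with polynomially many arithmetic operations: delete a vertex of kind (a) or
(b) if there is one, and otherwise commit to a cheapest exit and delete its
source.

\section{Related Work}\label{sec:related}

Theorem~\ref{thm:main} is due to Castro et al.~\cite{CDPD21}, who later applied
it to fault tolerance~\cite{CDDP23}; only the proof is offered as new. Our
$\pi_1^*$ is their greedy strategy. The closest precursor of our $\pi_2^*$ is in
the proof of their Theorem~7, which adapts~\cite[Lemma~10.102]{BK08}. There a
memoryless strategy of Player~1 is fixed, the resulting MDP is pruned to its
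value-preserving edges, and Player~2 follows shortest paths to $T$. That the
pruned MDP still terminates is shown with end components and
$\varepsilon$-optimal strategies. Lemma~\ref{lem:exit} replaces this argument
by a comparison of two functions, and works in the game itself. This also
closes a gap: their argument checks fairness only against the fixed opponent,
whereas the definition requires it against all opponents (see the Appendix).

The idea of moving a bound on a whole set of vertices to the value of its best
exit comes from value iteration. Kelmendi et al.~\cite{KKKW18} use it, under the
name \emph{deflating}, on end components of reachability games, and
K\v{r}et\'{\i}nsk\'y et al.~\cite{KMW23} extend it to total rewards. Those works
take determinacy and memoryless optimality as known, and use exits to make
approximations converge. We apply the operation to the greatest subsolution, on
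an arbitrary trap, in order to prove these two properties.
Lemmas~\ref{lem:telescope} and~\ref{lem:rank} are standard in dynamic
programming. Bellman inequalities are also paired with ranking functions in the
certificates for MDPs of Chatterjee et al.~\cite{CQS25}.

In a game that is stopping under fairness, the fair strategies are exactly
those that force termination, so they resemble the \emph{proper} policies of
stochastic shortest path problems. Patek and Bertsekas~\cite{PB99} treat games
in which improper strategies have infinite cost, which excludes
Fig.~\ref{fig:example}. For a single player, Bertsekas and Yu~\cite{BY13} and
Bertsekas~\cite{Ber17} relate the optimum over proper policies to the largest
solution of Bellman's equation. They add a small constant to every cost and let
it tend to zero. For games in which non-terminating plays have infinite payoff,
Chen et al.~\cite{CFKPS13} describe the value as a greatest fixed point, and
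compute it with the help of a similar perturbation. Our proof needs neither
perturbed games nor a passage to the limit between them.

\section{Concluding remarks}\label{sec:conclusions}

We have derived determinacy under fairness, memoryless deterministic optimality
and the fixed point characterization from a single object, the greatest
subsolution. Being a subsolution gives the strategy of Player~1, and being the
greatest gives that of Player~2.

Fairness enters only through (F1), (F2) and the stopping hypothesis. The proof
therefore applies unchanged to any notion of fairness that satisfies these,
such as fairness on transitions. Non-negativity of the rewards, on the other
hand, cannot be dropped: with negative rewards Player~2 may have no optimal
fair strategy that is memoryless and deterministic, as the Appendix shows.

\begin{thebibliography}{99}

\bibitem{BK08}
C.~Baier and J.-P. Katoen.
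\newblock {\em Principles of Model Checking}. MIT Press, 2008.

\bibitem{BK98}
C.~Baier and M.~Kwiatkowska.
\newblock Model checking for a probabilistic branching time logic with fairness.
\newblock {\em Distributed Comput.}, 11(3):125--155, 1998.

\bibitem{Ber17}
D.~P. Bertsekas.
\newblock Proper policies in infinite-state stochastic shortest path problems.
\newblock arXiv:1711.10129, 2017.

\bibitem{BY13}
D.~P. Bertsekas and H.~Yu.
\newblock Stochastic shortest path problems under weak conditions.
\newblock Report LIDS-P-2909, MIT, 2013.

\bibitem{CDDP23}
P.~F. Castro, P.~R. D'Argenio, R.~Demasi, and L.~Putruele.
\newblock Quantifying masking fault-tolerance via fair stochastic games.
\newblock arXiv:2309.07309, 2023.

\bibitem{CDPD21}
P.~F. Castro, P.~R. D'Argenio, L.~Putruele, and R.~Demasi.
\newblock Playing against fair adversaries in stochastic games with total rewards.
\newblock arXiv:2112.09811, 2021. Revised version in {\em CAV 2022}.

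\bibitem{CQS25}
K.~Chatterjee, T.~Quatmann, M.~Sch\"affeler, M.~Weininger, T.~Winkler, and D.~Zilken.
\newblock Fixed point certificates for reachability and expected rewards in {MDPs}.
\newblock In {\em TACAS 2025}. arXiv:2501.11467.

\bibitem{CFKPS13}
T.~Chen, V.~Forejt, M.~Kwiatkowska, D.~Parker, and A.~Simaitis.
\newblock Automatic verification of competitive stochastic systems.
\newblock {\em Formal Methods Syst. Des.}, 43(1):61--92, 2013.

\bibitem{FV96}
J.~Filar and K.~Vrieze.
\newblock {\em Competitive Markov Decision Processes}. Springer, 1996.

\bibitem{KKKW18}
E.~Kelmendi, J.~Kr\"amer, J.~K\v{r}et\'{\i}nsk\'y, and M.~Weininger.
\newblock Value iteration for simple stochastic games: Stopping criterion and
learning algorithm.
\newblock In {\em CAV 2018}. arXiv:1804.04901.

\bibitem{KMW23}
J.~K\v{r}et\'{\i}nsk\'y, T.~Meggendorfer, and M.~Weininger.
\newblock Stopping criteria for value iteration on stochastic games with
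quantitative objectives.
\newblock In {\em LICS 2023}. arXiv:2304.09930.

\bibitem{PB99}
S.~D. Patek and D.~P. Bertsekas.
\newblock Stochastic shortest path games.
\newblock {\em SIAM J. Control Optim.}, 37:804--824, 1999.

\bibitem{Tar55}
A.~Tarski.
\newblock A lattice-theoretical fixpoint theorem and its applications.
\newblock {\em Pacific J. Math.}, 5(2):285--309, 1955.

\end{thebibliography}

\appendix

\section{Variations on the Example}

All three remarks concern the game of Fig.~\ref{fig:example}, started at $b$.
The only fair memoryless deterministic strategy of Player~2 is $b\mapsto c$.
Let $\sigma$ be the strategy that moves to $a$ at the first visit to $b$, and to
$c$ at later visits. It is fair by (F1).

\paragraph{Fairness against one opponent is not enough.}
Suppose that Player~1 plays $a\mapsto z$. Then $\sigma$ pays $0$, while
$b\mapsto c$ pays $1$. So a memoryless strategy of Player~1 need not have a
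best fair response that is memoryless and deterministic, contrary to the
statement of~\cite[Theorem~7]{CDPD21}. Theorem~\ref{thm:main} is not affected,
since $\pi_2^*$ only has to be optimal in the worst case.

\paragraph{Fair strategies may have infinite expected reward.}
Set $r(b)=1$, and let Player~2 move to $c$ with probability $1/(k+1)$ at the
$k$th visit to $b$. The probability of at least $k$ visits is at most $1/k$, so
this strategy is fair by (F1). Against $a\mapsto b$ that probability is exactly
$1/k$, and the expected reward is infinite. Thus \cite[Theorem~6]{CDPD21}, which
asserts finiteness for all fair strategies, also fails as stated. Our
Lemmas~\ref{lem:telescope} and~\ref{lem:greedy} allow infinite expectations.

\paragraph{Negative rewards.}
Set $r(b)=-1$. Then $b\mapsto c$ pays $0$. The strategy $\sigma$ pays $-1$
whatever Player~1 does, since both $baz\cdots$ and $babcz\cdots$ have total
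reward $-1$. Hence no fair memoryless deterministic strategy is optimal.

\end{document}
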